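# Optimal bounds on the relaxation rate of surfaces with exact mean-field solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The surface relaxation models of Karimipour and Seradjeh have an exact mean-field steady state, but in general no known dynamical solution. We show that the steady state nevertheless controls the rate of relaxation. For every model of the class, the diffusion coefficient lies between $J/2W^2$ and $J/W^2$, where $W$ is the roughness and $J$ the mean hopping rate. For rough surfaces the second expression is exact up to a relative error of order $\ln W/W^2$. Both estimates are optimal. For height-independent rates and large capacity we find the leading correction exactly.

**Keywords:** surface relaxation, misanthrope process, non-gradient system, Green–Kubo formula.

## 1 Introduction

The steady state of a stochastic lattice model usually says little about how fast that state is reached. When particles are conserved and hop symmetrically, a long wave decays at a rate $D$ times the square of its wave number. The Green–Kubo formula gives the diffusion coefficient $D$ as a static average minus a time integral of current correlations (for a review see [1]). The integral vanishes only for gradient models, whose microscopic current is a lattice derivative [2]. Otherwise $D$ is the value of an infinite-dimensional variational problem.

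Karimipour and Seradjeh [3] introduced a class of surface models with columns of height at most $p$ and factorized, monotone hopping rates. They showed that the steady state is a product measure and computed its roughness $W$. (Product measures for such processes go back to [4].) Most members of the class are not gradient, and their solution leaves the rate of relaxation undetermined.

Particular members have since been studied as generalized exclusion processes. Kipnis, Landim and Olla [5] proved the hydrodynamic limit for height-independent rates. Neglecting correlations gives the mean-field value [6, 7]
$$D_0=J/W^2,$$
where $J$ is the mean rate of hops across a bond in one direction. This value is not exact [8]. Arita, Krapivsky and Mallick [9] computed a sequence of improved upper bounds for $p=2$.

Lower bounds are harder to obtain. Shapira [10] recently formulated a Thomson principle, in which each admissible flow gives a lower bound, and applied it to a kinetically constrained gas. Gaspard and Gilbert [11] did the same for energy exchange processes. These applications concern individual models. We know of no published bound on the error of $D_0$ that is uniform in the rates and the capacity.

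In this paper we find such bounds for the whole class of [3]. Let $k_i$ be the steady-state fraction of columns of height $i$. We prove that, for every capacity, choice of rates and density,
$$\frac{D_0}{2}<\frac{D_0}{2-k_0-k_p}\le D\le D_0 .\tag{1}$$
The factor $1/2$ cannot be increased. We then show that there is an absolute constant $C$ such that
$$1-\frac{D}{D_0}\le C\,\frac{\ln W}{W^2}\qquad\text{whenever } W\ge2 .\tag{2}$$
Finally, for height-independent rates and fugacity $s=e^{\vartheta/p}$ with $\vartheta$ fixed, we prove that
$$1-\frac D{D_0}\sim\frac{\sqrt3}{\pi}\left(\frac{\vartheta/2}{\sinh(\vartheta/2)}\right)^2\frac{\ln p}{p^2},\qquad p\to\infty .\tag{3}$$
This shows that the order of (2), including the logarithm, is optimal.

## 2 The models and their diffusion coefficient

Each site $x$ of a ring carries a column of height $\tau_x\in\{0,\dots,p\}$. A particle hops from a column of height $i$ to a given neighbor of height $j$ with rate $\mu_i\lambda_j$, where
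$$0=\mu_0<\mu_1\le\dots\le\mu_p,\qquad \lambda_0\ge\dots\ge\lambda_{p-1}>\lambda_p=0 .\tag{4}$$
In the steady state with fugacity $s>0$ the heights are independent, with distribution [3]
$$k_i=k_0\,s^i\,\frac{\lambda_0\cdots\lambda_{i-1}}{\mu_1\cdots\mu_i}.\tag{5}$$
We write $\langle\cdot\rangle$ for averages in this state. The density $n$ and the squared roughness $W^2$ are the mean and variance of $k$, and $J=\langle\mu\rangle\langle\lambda\rangle$.

Put $\hat\mu=\mu/\langle\mu\rangle$ and $\hat\lambda=\lambda/\langle\lambda\rangle$. By (5),
$$q_i:=k_i\hat\lambda_i=k_{i+1}\hat\mu_{i+1},\qquad 0\le i\le p-1,\tag{6}$$
is a probability distribution. We extend $k$ and $q$ by zero to all integers. Both are log-concave, because $k_{i+1}/k_i=\hat\lambda_i/\hat\mu_{i+1}$ and $q_{i+1}/q_i=\hat\lambda_{i+1}/\hat\mu_{i+1}$ are non-increasing.

A move across the bond $(0,1)$ joins two configurations $\xi+e_0$ and $\xi+e_1$, where $\xi$ is the surface without the moving particle and $e_x$ is one particle at $x$. In the steady state this move occurs, in each direction, with frequency
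$$J\,q_{\xi_0}q_{\xi_1}\prod_{x\ne0,1}k_{\xi_x}.$$
Let $E$ be the average over $\xi$ in which $\xi_0,\xi_1$ have law $q$, the other heights have law $k$, and all are independent.

For a function $f$ of finitely many heights, let $\Gamma$ be the sum of its translates and set $\nabla\Gamma=\Gamma(\xi+e_1)-\Gamma(\xi+e_0)$. The variational form of the Green–Kubo formula [1, 5, 9] is
$$D=\frac{J}{W^2}\,\inf_f E(1+\nabla\Gamma)^2 .\tag{7}$$
All our results concern the quantity (7). For each $f$ we take a ring much longer than the range of $f$, so that the average does not depend on its length.

The choice $f=0$ gives the known upper bound $D\le D_0$. Optimizing over multiples of $f$ gives
$$1-\frac D{D_0}=\sup_f\frac{(E\nabla\Gamma)^2}{E(\nabla\Gamma)^2}.\tag{8}$$

## 3 Interpretation as an electrical network

We can regard configurations as nodes and moves as wires, with conductances equal to their frequencies. Then $\Gamma$ is a potential, and lower bounds on $D$ come from flows [10, 11].

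Let $\overline\Gamma(i,j)$ be the steady-state average of $\Gamma$ given $\tau_0=i$ and $\tau_1=j$. For any array $\theta_{ij}$ supported on $0\le i,j\le p-1$, summation by parts gives
$$E\left[\frac{\theta_{\xi_0\xi_1}}{q_{\xi_0}q_{\xi_1}}\nabla\Gamma\right]=-\sum_{i,j}(\theta_{i-1,j}-\theta_{i,j-1})\,\overline\Gamma(i,j).\tag{9}$$
Since $\Gamma$ is translation invariant, every sequence $\phi$ satisfies
$$\sum_{i,j}k_ik_j(\phi_i-\phi_j)\,\overline\Gamma(i,j)=0 .\tag{10}$$
Take $\theta_{ij}=q_iq_j$ in (9) and use (6) and (10). For arbitrary constants $\nu,\nu'$ we find
$$E\nabla\Gamma=-\sum_{i,j}\Psi_{ij}\overline\Gamma(i,j),\qquad
\Psi_{ij}=k_ik_j\big[(\hat\mu_i-\nu)(\hat\lambda_j-\nu')-(\hat\mu_j-\nu)(\hat\lambda_i-\nu')\big].\tag{11}$$

To prove (1) we look for a flow of total strength one that makes (9) vanish. Define
$$A_{ij}=\sum_{\substack{a+b=i+j+1\\ a>i}}k_ak_b(\hat\mu_a-\hat\mu_b),\qquad
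B_{ij}=\sum_{\substack{a+b=i+j+1\\ a>i}}k_ak_b(\hat\lambda_b-\hat\lambda_a),\tag{12}$$
and $T=A+B$.

The summands are antisymmetric in $a,b$. The terms with $i<a\le j$ therefore cancel, and the sums may be restricted to $a>\max(i,j)$. It follows that $A$ and $B$ are symmetric and vanish unless $0\le i,j\le p-1$. They are non-negative by (4), since the remaining terms have $a>b$.

Directly from (12),
$$T_{i-1,j}-T_{i,j-1}=k_ik_j(\phi_i-\phi_j),\qquad \phi=\hat\mu-\hat\lambda ,\tag{13}$$
so (9) vanishes for $\theta=T$.

We now use the factorization of the rates. By (6),
$$A_{ij}=\sum_{t\ge0}(q_{i+t}k_{j-t}-k_{i+1+t}q_{j-1-t}),\qquad
B_{i,j-1}=\sum_{t\ge0}(k_{i+1+t}q_{j-1-t}-q_{i+1+t}k_{j-1-t}).$$
Their sum telescopes:
$$A_{ij}+B_{i,j-1}=q_ik_j .\tag{14}$$
Summing (14) over $j$ gives the marginals of $T$. Positivity gives $A_{ij}\le q_ik_j$ and $B_{ij}\le q_ik_{j+1}$. Thus
$$\sum_iT_{ij}=q_j,\qquad 0\le T_{ij}\le q_i(k_j+k_{j+1}).\tag{15}$$

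Put $R=T_{\xi_0\xi_1}/(q_{\xi_0}q_{\xi_1})$. We have shown that $E[R(1+\nabla\Gamma)]=1$ for every $f$. By (15),
$$ER^2=\sum_{i,j}\frac{T_{ij}^2}{q_iq_j}\le\sum_{j=0}^{p-1}\frac{k_j+k_{j+1}}{q_j}\sum_iT_{ij}=2-k_0-k_p .$$
The Cauchy–Schwarz inequality now gives $E(1+\nabla\Gamma)^2\ge1/(2-k_0-k_p)$. This proves (1).

**Remark.** Using the current of a gradient model as a test flow is an idea found in [10]. What is new here is the flow $T$, whose properties (15) hold for the entire class.

## 4 Rough surfaces

The flow $T$ involves only two columns. To prove (2) we use a third column, which lets a flow spread out in two dimensions.

**Exchanging two columns.** We first show that for $i>j$,
$$|\overline\Gamma(i,j)-\overline\Gamma(j,i)|^2\le\frac{8\ln\big(e(i-j)\big)}{q_{i-1}q_j}\,E(\nabla\Gamma)^2 .\tag{16}$$

Let $G$ be the average of $\Gamma$ given $(\tau_{-1},\tau_0,\tau_1)$. A move among these three columns is specified by a bond and a triple $\xi$. Its weight $\kappa$ is the product of a factor $q$ for each column of the bond and a factor $k$ for the remaining column.

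Let ${\cal E}_M$ be the sum of $\kappa\,(\Delta G)^2$ over moves between triples containing $M$ particles. Jensen's inequality and translation invariance give
$$\sum_M{\cal E}_M\le2E(\nabla\Gamma)^2 .$$

The sequences $\alpha_a=\hat\lambda_0\cdots\hat\lambda_{a-1}$ and $\gamma_a=1/(\hat\mu_1\cdots\hat\mu_a)$ are positive and log-concave on $\{0,\dots,p\}$. They satisfy $k_a=k_0\alpha_a\gamma_a$ and $q_a=k_0\alpha_{a+1}\gamma_a$. If $\xi^+$ denotes $\xi$ with both columns of the bond raised by one, then
$$\kappa=k_0^3\prod_x\gamma_{\xi_x}\prod_x\alpha_{\xi^+_x}.$$

Suppose two triples have the same sum, and the entries of the first lie between the extreme entries of the second. Then the second majorizes the first. By Karamata's inequality, the product of a log-concave sequence over the first is at least its product over the second.

Apply this with the move $(w,i,j)\to(w,i-1,j+1)$ as reference. It has $\xi=(w,i-1,j)$, $\xi^+=(w,i,j+1)$ and weight $k_wq_{i-1}q_j$. Any move with the same particle number therefore has $\kappa\ge k_wq_{i-1}q_j$, provided that all its entries satisfy
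$$\min(w,j)\le\xi_x\le\max(w,i-1),\qquad \min(w,j+1)\le\xi_x^+\le\max(w,i).\tag{17}$$

We join $(w,i,j)$ to $(w,j,i)$ by a random path of such moves, a standard way to bound a resistance [12]. Assume first that $w\le(i+j)/2$, and put $\ell=i-j$. Label the triple $(w+c,\,i-b-c,\,j+b)$ by $(b,c)$. Choose $t$ uniformly in $[0,1)$ and set
$$\delta_b=\min(b,\ell-1-b),\qquad c_b=\lfloor t(\delta_b+1)\rfloor,\qquad 0\le b\le\ell-1 .$$
The path runs from $(0,0)$ to $(\ell,0)$. It steps from $(b,c_b)$ to $(b+1,c_b)$. If $b<\ell-1$ and $c_{b+1}\ne c_b$, it then makes one further step to $(b+1,c_{b+1})$.

Every point of the path has $c\le\min(b,\ell-b)$ and $c\le(\ell-1)/2$. In particular $w+c\le i-1$. Each step, from $b$ to $b+1$ or between $c$ and $c+1$, has
$$\xi=(w+c,\;i-1-b-c,\;j+b),$$
with its last two entries in $[j,i-1]$. Steps in $c$ occur only for $b\ge1$, so their last entry is at least $j+1$. These facts give (17) for both kinds of step.

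A specified step from $b$ to $b+1$ has probability $1/(\delta_b+1)$. A specified step in $c$ at position $b+1$ has probability at most $1/(1+\min(\delta_b,\delta_{b+1}))$. For each $b$, the probabilities of each kind add up to at most one. Each denominator occurs at most twice for each kind, so the sum of all squared probabilities is at most $4\ln(e\ell)$. Averaging over the path and applying Cauchy–Schwarz, we obtain
$$|G(w,i,j)-G(w,j,i)|^2\le\frac{4\ln(e\ell)}{k_wq_{i-1}q_j}\,{\cal E}_{w+i+j}.\tag{18}$$

If $w>(i+j)/2$, apply the argument to the heights $p-\tau_x$. They form a model of the same class, with $\mu_a,\lambda_a$ replaced by $\lambda_{p-a},\mu_{p-a}$, and this gives (18) again.

Finally, multiply the square root of (18) by $k_w$ and sum over $w$. Since
$$\sum_w\sqrt{k_w{\cal E}_{w+i+j}}\le\Big(\sum_M{\cal E}_M\Big)^{1/2},$$
we obtain (16).

**The size of the source.** Let $q$ attain its maximum at $m$. Since $q_i-q_{i-1}=k_i(\hat\lambda_i-\hat\mu_i)$, we have $\hat\mu_m\le\hat\lambda_m$ and $\hat\lambda_{m+1}\le\hat\mu_{m+1}$.

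In (11) choose $\nu=\nu'=\max(\hat\mu_m,\hat\lambda_{m+1})$. By (4), this number lies between $\hat\mu_i$ and $\hat\lambda_i$ for every $i$. Hence $|\hat\mu_i-\nu|+|\hat\lambda_i-\nu|=|\hat\mu_i-\hat\lambda_i|$, and
$$|\Psi_{ij}|\le\beta_i\beta_j,\qquad\beta_i:=|q_i-q_{i-1}| .\tag{19}$$

**Summation.** For $i>j$ put $q_*=\max_{j\le a<i}q_a$ and $Y=q_*^2/(q_{i-1}q_j)\ge1$. There are at least $i-j$ terms of $q$ that are no smaller than $q_m/Y$:

- If $j\le m<i$, take $q_j,\dots,q_{i-1}$.
- If $i\le m$, log-concavity gives $q_{m-a}/q_m\ge q_{i-1-a}/q_{i-1}\ge1/Y$ for $0\le a<i-j$.
- The case $j>m$ is the mirror image of the preceding one.

Since $\sum_a q_a=1$, it follows that $i-j\le Y/q_m$. Therefore
$$\ln\big(e(i-j)\big)\le(1+\ln Y)\ln(e/q_m)\le2\sqrt Y\,\ln(e/q_m).$$
Combining this with (11), (16), (19) and the antisymmetry of $\Psi$ gives
$$|E\nabla\Gamma|\le4S\sqrt{\ln(e/q_m)\,E(\nabla\Gamma)^2},\qquad
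S=\sum_{i>j}\frac{\beta_i\beta_j\,q_*^{1/2}}{(q_{i-1}q_j)^{3/4}}.\tag{20}$$

Comparison with the integral of $t^{-3/4}$ shows that
$$\sum_{j\le a}\beta_jq_j^{-3/4}\le4q_a^{1/4}\quad(a\le m),\qquad
\sum_{i>a}\beta_iq_{i-1}^{-3/4}\le4q_a^{1/4}\quad(a\ge m).$$
The range $j\le m<i$ thus contributes at most $16q_m$ to $S$. The range $j<i\le m$, where $q_*=q_{i-1}$, contributes at most $4\sum_{i\le m}\beta_i=4q_m$. The range $m<j<i$ contributes at most $4q_m$ in the same way. So $S\le24q_m$, and (8) yields
$$1-\frac D{D_0}\le96^2\,q_m^2\ln(e/q_m).\tag{21}$$

It remains to express $q_m$ through the roughness. Summing the inequality in (15) over $i$ gives $q_m\le k_m+k_{m+1}$. The largest probability of a log-concave distribution on the integers is at most the inverse of its standard deviation [13, Proposition 7.4]. Hence $q_m\le2/W$. Since $t^2\ln(e/t)$ increases on $(0,1]$, equation (21) proves (2). We have not tried to optimize the constant.

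**Remark.** On a hypercubic lattice of any dimension, the transverse bonds add non-negative terms to (7), which vanish for $f=0$. Our proofs use only translations along one axis. Thus (1) and (2) hold in every dimension, with the same constants.

We now turn to the two examples of [3], and to a third that saturates (1).

### 4.1 Example A

Take $\mu_i=i$ and $\lambda_i=p-i$. Here $\hat\lambda$ is an affine function of $\hat\mu$, so a suitable choice of $\nu,\nu'$ makes $\Psi$ vanish. With $J=n(p-n)$ and $W^2=n(1-n/p)$, we recover the known value
$$D=D_0=p .$$
Thus the upper bound in (1) is attained for every $p$.

### 4.2 Example B

Let all non-zero $\mu_i$ and $\lambda_i$ equal one. Then $k_i\propto s^i$ and $J=(1-k_0)(1-k_p)$. Taking $\nu=1/\langle\mu\rangle$ and $\nu'=1/\langle\lambda\rangle$ in (11) leaves only two terms:
$$E\nabla\Gamma=\frac{k_0k_p}{J}\big[\overline\Gamma(p,0)-\overline\Gamma(0,p)\big].\tag{22}$$
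The correction to mean field is therefore a resistance between the two corners $(p,0)$ and $(0,p)$ of the square of height pairs.

**Large $p$ limit.** Put $s=e^{\vartheta/p}$. As $\vartheta$ ranges over the real line, the limiting filling $n/p$ covers $(0,1)$. All non-zero $k_i$ and $q_i$ are of order $1/p$, and $J\to1$. Moreover,
$$k_0k_p\sim\frac1{p^2}\left(\frac{\vartheta/2}{\sinh(\vartheta/2)}\right)^2 .$$
Constants below may depend on $\vartheta$.

Near the first corner use coordinates $v=(a,b)=(p-\tau_0,\tau_1)$, and near the second their mirror image. Number the bonds $(-1,0),(0,1),(1,2)$ by $l=1,2,3$. At the first corner, a hop to the right across bond $l$ changes $v$ by
$$u_1=(-1,0),\qquad u_2=(1,1),\qquad u_3=(0,-1).$$
At the second corner the same vectors occur, up to order and sign.

We measure lengths and scalar products with $r^2=a^2-ab+b^2$. The $u_l$ are then unit vectors at $120^\circ$ to each other. The quadrant is a wedge of angle $2\pi/3$, and each lattice point occupies area $\sqrt3/2$. With $\hat v=v/r$,
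$$\sum_l(u_l\cdot v)u_l=\tfrac32v,\qquad\sum_l(u_l\cdot\hat v)^2=\tfrac32 .$$
Comparison with an integral gives, for fixed small $\epsilon>0$,
$$\sum_{v:\,1\le r\le\epsilon p}\ \sum_l\frac{(u_l\cdot\hat v)^2}{r^2}=\omega\ln p+O(1),\qquad\omega=\frac{2\pi}{\sqrt3}.\tag{23}$$
For a general pair of heights, $r$ will mean the distance to the nearer corner.

We need one more estimate. If $g_1(\xi_1,\xi_2)$, $g_2(\xi_0,\xi_1)$ and $g_3(\xi_{-1},\xi_0)$ are each $O(1/(1+r))$, then
$$E(g_1+g_2+g_3)^2=k_0k_p\sum_l\sum_{i,j}g_l(i,j)^2+O(p^{-2}),\tag{24}$$
where each inner sum runs over the allowed pairs.

Indeed, an allowed pair has probability $k_0k_p\,[1+O((1+r)/p)]$, which gives the diagonal terms. For the cross terms, fix one argument of $g_l$ at distance $t$ from $\{0,p\}$. The average of $|g_l|$ over the other argument is $O\big(p^{-1}\ln\frac{2p}{1+t}\big)$, and the mean square of this bound is $O(p^{-2})$. This controls $Eg_1g_2$ and $Eg_2g_3$. Finally, $g_1$ and $g_3$ are independent and have means $O(1/p)$.

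**A trial potential.** Take
$$f(\tau_0,\tau_1)=\pm\max\Big(0,\ln\frac{p}{4(1+r)}\Big),$$
with the plus sign near $(p,0)$ and the minus sign near $(0,p)$. The average of $|f|$ over either argument is bounded, so
$$\overline\Gamma(p,0)-\overline\Gamma(0,p)=2\ln p+O(1).$$

The quantity $\nabla\Gamma$ is a sum of three differences of $f$, of the form required in (24). Their magnitudes are $|u_l\cdot\hat v|/r+O(r^{-2})$ for $1\le r\le p/5$, and $O(1/p)$ farther out. By (23) and (24),
$$E(\nabla\Gamma)^2=2\omega k_0k_p\ln p+O(p^{-2}).$$
Equations (8) and (22) now give
$$1-\frac D{D_0}\ge(1+o(1))\,\frac2\omega\,k_0k_p\ln p .\tag{25}$$

**A matching flow.** Let $G(w,x,y,z)$ be the average of $\Gamma$ given the heights at sites $-1,0,1,2$. We join $(w,p,0,z)$ to $(w,0,p,z)$ by a random polygon in $[0,p]^4$ along which the total height is constant. We then round the polygon to a path of moves.

Fix $0<\epsilon<1/20$ and put $\rho=\epsilon p$. If both $w$ and $z$ lie in $[2\rho,p-2\rho]$, choose $v=(a,b)$ uniformly on the arc $r=\rho$ of the wedge. Put $\sigma_l=\frac23u_l\cdot v$, and use the polygon
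$$(w,p,0,z)\to(w-\sigma_1,p-a,b,z+\sigma_3)\to(w+\sigma_3,b,p-a,z-\sigma_1)\to(w,0,p,z).$$
Its first leg carries an amount $\sigma_l$ across bond $l$, and its last leg is the mirror image of the first, traversed backwards.

For the remaining $(w,z)$, choose $v$ uniformly on half of the arc. Take the half with $a>b$ if $w\le p/2$, and the half with $a<b$ otherwise. Use
$$(w,p,0,z)\to(w+a-b,p-a,b,z)\to(w+a-b,b,p-a,z)\to(w,0,p,z).$$
All these polygons stay in $[0,p]^4$. Along the second kind, one outer column stays within $3\rho$ of $0$ or $p$.

To round a point $(w,x,y,z)$, replace its partial sums $h_1=w$, $h_2=w+x$, $h_3=w+x+y$ by $\lfloor h_l+U\rfloor$. Here $U$ is a single uniform variable on $(0,1)$, as in the Lovász extension [14]. Rounding keeps all heights in $[0,p]$ and leaves the endpoints unchanged.

A move across bond $l$ occurs when $h_l+U$ crosses an integer. The mean number of such moves along an infinitesimal piece is $|dh_l|$. Simultaneous crossings have probability zero, since almost surely $x$, $y$ and $x+y$ take integer values at only finitely many points of the polygon.

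At a move, the central pair $(\xi_0,\xi_1)$ is determined by the integer parts of two of $x,y,x+y$. It therefore corresponds to a nearby parallelogram of unit $dx\,dy$-area. Let $\Phi_l\,dx\,dy$ be the mean variation of $h_l$ accumulated in $dx\,dy$. The mean number of moves across bond $l$ with a given central pair is the integral of $\Phi_l$ over this parallelogram.

On the first leg of the first kind of polygon, the polar angle $\varphi$ is uniform, and $r\,dr\,d\varphi=\frac{\sqrt3}2\,dx\,dy$. Hence
$$\Phi_l\,dx\,dy=\frac23|u_l\cdot\hat v|\,dr\,\frac{d\varphi}{2\pi/3}=\frac{|u_l\cdot\hat v|}{\omega r}\,dx\,dy .$$
The last leg gives the mirror image of this expression.

On the middle leg, $x+y$ is a random constant with density $O(1/\rho)$. The difference $x-y$ sweeps uniformly over an interval of length at least $p$, while each $h_l$ varies by $O(p)$. This leg therefore contributes $O(1/\rho)$ to $\Phi_l$.

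The mean counts $N_l(\xi_0,\xi_1)$ for the first kind of polygon are thus bounded at $r=0$, and for $r\ge1$ they obey
$$N_l\le\frac{|u_l\cdot\hat v|}{\omega r}+O(r^{-2})+O(1/\rho).\tag{26}$$
Let $N_l'$ be the sum of the counts for the two versions of the second kind. The same calculation gives $N'_l=O(1/(1+r))+O(1/\rho)$, with constants independent of $\epsilon$.

Now bound $|G(w,p,0,z)-G(w,0,p,z)|$ by the mean sum of $|\Delta G|$ along the path, and average with weights $k_wk_z$. For each of the three prescriptions, changing $(w,z)$ only translates the path. A given step of the path therefore lands on a given move of the four columns for at most one $(w,z)$. For that value, $k_wk_pk_0k_z$ equals the frequency of the move, because configurations with equal particle number are equally probable and all rates are one.

Shift each bond to $(0,1)$, together with the arguments of its counts. Jensen's inequality and (22) give
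$$|E\nabla\Gamma|\le E\Big[\sum_l(N_l+\chi_lN'_l)\,|\nabla\Gamma|\Big].\tag{27}$$
Here $\chi_l$ indicates that one of the two outer columns lies within $4\rho$ of $0$ or $p$. It is independent of the central pair and has mean $O(\epsilon)$.

By (23), (24) and (26), as $p\to\infty$ with $\epsilon$ fixed,
$$E\Big(\sum_lN_l\Big)^2\le(1+o(1))\,\frac2\omega\,k_0k_p\ln p,\qquad
E(\chi_lN_l')^2\le\big(O(\epsilon)+o(1)\big)\,k_0k_p\ln p .$$
Apply Cauchy–Schwarz and the triangle inequality to (27), and insert the result in (8). Letting first $p\to\infty$ and then $\epsilon\to0$ gives the reverse of (25). Since $2/\omega=\sqrt3/\pi$, this proves (3).

The coefficient in (3) is largest at $s=1$, the point singled out in [3] for its peak in the roughness. There
$$W^2=\frac{p(p+2)}{12},\qquad D_0=\frac{12p}{(p+1)^2(p+2)},\qquad
1-\frac D{D_0}\sim\frac{\sqrt3}{12\pi}\,\frac{\ln W}{W^2},$$
so (2) can be improved only in its constant. The authors of [3] suggested a possible phase transition at this point. By (1), $D$ neither vanishes nor diverges there at any finite $p$.

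### 4.3 Example C

The factor $1/2$ is approached by almost flat surfaces. Take $p=2$, $s=1$ and
$$(\mu_0,\mu_1,\mu_2)=(0,\epsilon,1),\qquad(\lambda_0,\lambda_1,\lambda_2)=(1,\epsilon,0).$$
Then $k\propto(\epsilon,1,\epsilon)$ and $q_0=q_1=1/2$. Let $f(2,0)=1$ and $f(0,2)=-1$, with $f=0$ on all other pairs.

With probability $1-O(\epsilon)$, both columns adjacent to the bond have height one. In that case $\nabla\Gamma=-1$ if $\xi_0\ne\xi_1$, and $\nabla\Gamma=0$ otherwise. Since $\nabla\Gamma$ is bounded, (1) and (7) give
$$\frac12<\frac D{D_0}\le\frac12+O(\epsilon).$$
Half of all hops here create or destroy a neighboring bump and pit, and their contribution to transport disappears in the limit. The constant in (1) is therefore optimal.

The factorization of the rates cannot be dropped. Lower the rates of the hops $(1,0)\to(0,1)$ and $(2,1)\to(1,2)$, and of their mirror images, from $\epsilon$ to $\epsilon^2$. The product steady state is unchanged, and the rates are still non-decreasing in the height difference. However, moves with $\xi_0=\xi_1$ now form only a fraction $O(\epsilon)$ of all moves. The same trial function, used in (7) with the new frequencies, gives $D/D_0=O(\epsilon)$. Thus a mean-field steady state alone does not prevent the mean-field relaxation rate from being wrong by an arbitrarily large factor.
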